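# Second-harmonic transmission eigenvalues exist for every smooth body, and at every frequency for a slab

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the results

Let $D\subset\mathbb R^d$, $d\ge1$, be a bounded, connected, smooth domain. Let $n_1,n_2,\chi_1,\chi_2\in C^\infty(\overline D)$ be real, with $n_2,\chi_1,\chi_2>0$. A frequency $\omega>0$ is a *generalized transmission eigenvalue* if

$$
\begin{cases}
\Delta E_1+\omega^2n_1E_1=-\omega^2\chi_1E_2\overline{E_1}&\text{in }D,\\
\Delta E_2+4\omega^2n_2E_2=-\omega^2\chi_2E_1^2&\text{in }D,\\
E_2=\partial_\nu E_2=0&\text{on }\partial D
\end{cases}\tag{1}
$$

has a nonzero solution in $C^2(\overline D)$. The boundary conditions say that the second harmonic generated in $D$ does not leave $D$.

**Previous results.** Cakoni, Hovsepyan, Lassas and Vogelius [CHLV] introduced (1). They showed that low-frequency eigenfunctions must have norm at least $c\,\omega^{-2}$, and conjectured that such eigenfunctions exist in one dimension.

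Ayala, Blanco, Cakoni, Hovsepyan and Vogelius [ABCHV] proved this with computer assistance. For $D=(0,1)$ and constant coefficients with $n_1=n_2=q$, they obtain a smooth branch of solutions for $\omega\sqrt q\le2.03$. They remark that their method extends to spherically symmetric media.

I know of no other existence result, and in particular none for a non-spherical body in dimension $d\ge2$. In the linear theory, the corresponding step from balls to general bodies is due to Päivärinta–Sylvester (2008) and Cakoni–Gintides–Haddar (2010).

**New results.** Define $\omega_*>0$ by the principal Dirichlet eigenvalue problem

$$\Delta\phi+4\omega_*^2n_2\phi=0,\quad \phi>0\ \text{ in }D,\qquad \phi=0\ \text{ on }\partial D.$$

**Theorem A (arbitrary bodies).** For every $D$ and all coefficients as above:

1. If $0<\omega\le\omega_*$, then (1) has no nonzero real solution.
2. There is $\omega^*>\omega_*$ such that every $\omega\in(\omega_*,\omega^*)$ is a generalized transmission eigenvalue. It has a real eigenfunction in $C^\infty(\overline D)$ with $E_1>0$ on $\partial D$ and
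$$\|E_1\|_\infty\asymp(\omega-\omega_*)^{-2},\qquad \|E_2\|_\infty\asymp(\omega-\omega_*)^{-3}.$$

For $d\ge2$, solvability of (1) is in general only a necessary condition for non-scattering. For analytic bodies of any shape, these eigenfunctions do come from incident waves.

**Corollary.** Suppose that $d\ge2$ and that $\partial D$ and the coefficients on $\overline D$ are real-analytic. For each $\omega\in(\omega_*,\omega^*)$ there is an incident wave, nontrivial in $D$ and radiated by a source in $C_c^\infty(\mathbb R^d\setminus\overline D)$, for which the nonlinear scattering problem has a solution with $E_2\equiv0$ outside $D$.

**Theorem B (all frequencies).** Let $D=(0,2\ell)$, and let the coefficients be constant in $x$, with arbitrary dependence on $\omega$. Then **every** $\omega>0$ is a generalized transmission eigenvalue. For each $\omega$ there is a sequence of eigenfunctions with

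$$E_j(2\ell-x)=\overline{E_j(x)},\qquad |E_1(0)|\to\infty .$$

Thus each frequency has infinitely many eigenfunctions modulo the gauge symmetry $(E_1,E_2)\mapsto(e^{i\alpha}E_1,e^{2i\alpha}E_2)$. In particular, the conjecture of [CHLV] holds with no restriction on the frequency, and the proof uses no computer.

I do not claim stability of these solutions, a smooth branch in Theorem B, or a description of the spectrum above $\omega^*$ for general $D$.

Both proofs use one mechanism. At large amplitude, a thin boundary layer of $E_1$ cancels the normal derivative of $E_2$. The bulk then sees only a Dirichlet condition.

## 2. The boundary layer

Call a function *rapidly decaying* if it and all its derivatives decay faster than every exponential.

**Lemma 1.** There is a solution on $[0,\infty)$ of

$$A''=AB,\qquad B''=A^2,\qquad B(0)=B'(0)=0$$

with $A>0$, $A'<0$, and $A'\le -A$ for large $t$. Both $A$ and $B-t+t_0$ are rapidly decaying, where $t_0=\int_0^\infty tA^2\,dt$.

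*Proof.* Take $A(0)=1$ and $A'(0)=s$. Since $B\ge0$, each of the states $\{A,A'>0\}$ and $\{A,A'<0\}$ persists once reached. The sets of $s$ for which they are reached are therefore open and disjoint.

The first set contains every $s>0$. The second contains $s=-2$: while $0\le A\le1$ and $t\le1$ we have $B\le\frac12$ and $A'\le-\frac32$, so $A$ crosses zero.

Choose $s$ in neither set. Then $A>0$ and $A'\le0$, so the solution is global. Strict convexity gives $A'<0$, and $B\to\infty$.

Fix $K>0$. Once $B\ge K^2$, we have $(A'+KA)'\ge K(A'+KA)$. Since $A'+KA$ is bounded above, it must be nonpositive there. Hence $A$ decays faster than every exponential, and the equations give the same for its derivatives.

Finally, use the scaling $(A,B)\mapsto m^2(A,B)(m\,\cdot)$ to arrange $\int_0^\infty A^2=1$. The claim about $B$ follows from $B(t)=\int_0^t(t-t')A(t')^2dt'$. ∎

## 3. Arbitrary bodies

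### 3.1 The threshold

If $\omega\le\omega_*$, the equation $(\Delta+4\omega^2n_2)h=0$ has a solution that is positive in $D$. Take $h=\phi$ if $\omega=\omega_*$, and the solution with boundary value $1$ otherwise.

Green's formula gives $\int_D\chi_2E_1^2h=0$, so a real $E_1$ vanishes. Then $E_2$ is a multiple of $\phi$ with zero normal derivative, and it vanishes by Hopf's lemma. This proves part 1 of Theorem A.

### 3.2 Nondegeneracy of the layer

**Lemma 2.** Let $p,z$ be $C^2$ on $\{(y,t):y\in\mathbb R^{d-1},\,t\ge0\}$, with polynomially bounded gradients, and suppose

$$\Delta p=Bp+Az,\qquad \Delta z=2Ap,\qquad z=\partial_tz=0\ \text{ at }t=0 .$$

If $p$ is bounded and $|z|\le C(1+t)^{1/2}$, then $p=z=0$.

*Proof.* We first show that the solution is independent of $y$. The vector $V=(\sqrt2p,-z)$ solves $(H-\Delta_y)V=0$, where

$$H=-\partial_t^2+\begin{pmatrix}B&-\sqrt2A\\-\sqrt2A&0\end{pmatrix}.$$

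The vector $h=(-\sqrt2A',B')$ is positive for $t>0$ and satisfies $Hh=0$. For real $\psi=(h_1c_1,h_2c_2)\in C_c^\infty(0,\infty)^2$, integration by parts gives

$$\langle H\psi,\psi\rangle=\int h_1^2c_1'^2+h_2^2c_2'^2+\sqrt2Ah_1h_2(c_1-c_2)^2\ge0 .$$

So the Dirichlet realization of $H$ is nonnegative. Moreover, for $0\le\kappa<k$,

$$\langle e^{\kappa t}(H+k^2)e^{-\kappa t}\psi,\psi\rangle\ge(k^2-\kappa^2)\|\psi\|^2.$$

By the Combes–Thomas argument, the Dirichlet problem for $H+k^2$ with smooth compactly supported right side therefore has a unique decaying solution. This solution is smooth in $k>0$, and it and its derivatives decay exponentially, locally uniformly in $k$.

Let $\Theta_k$ be the decaying solution of $(H+k^2)\Theta_k=0$ with $\Theta_k(0)=(0,1)$. The off-diagonal entries of $H$ are negative, so testing with the componentwise negative part of $\Theta_k$ gives $\Theta_k\ge0$. Since $\Theta_{k,1}(0)=0$ and $\Theta_{k,1}''(0)=-\sqrt2A(0)<0$, we must have $\Theta_{k,1}'(0)>0$.

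Given $G\in C_c^\infty(0,\infty)^2$, we can thus add a multiple of $\Theta_k$ to $(H+k^2)^{-1}G$ to obtain $\Psi_k$ with

$$(H+k^2)\Psi_k=G,\qquad \Psi_{k,1}(0)=\Psi_{k,1}'(0)=0.$$

For $f\in C_c^\infty(\mathbb R^{d-1}\setminus\{0\})$, test the equation for $V$ against $\int e^{iy\cdot\xi}f(\xi)\Psi_{|\xi|}(t)\,d\xi$. This function is Schwartz in $y$ and decays exponentially in $t$. All boundary terms vanish, because $V_2$ and $\Psi_{k,1}$ have zero Cauchy data.

It follows that the bounded function $y\mapsto\int V\cdot G\,dt$ has Fourier transform supported at the origin, so it is constant. As $G$ is arbitrary, $V$ is independent of $y$.

Now $(2A+tA',\,2B+tB')$ solves the same ODE and boundary conditions. Subtract a multiple of it from $(p,z)$ so that the difference $(\tilde p,\tilde z)$ has $\tilde p(0)=0$. The function $\tilde p$ is bounded.

If $\tilde p'(0)\ne0$, positivity of $A$ and $B$ gives $\tilde p(t)/\tilde p'(0)\ge t$, a contradiction. So the difference vanishes. Finally $2B+tB'\sim3t$, and the growth bound on $z$ forces the multiple to be zero. ∎

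### 3.3 An approximate solution

Put $\lambda=\omega^2$, $\lambda_*=\omega_*^2$, and $(E_1,E_2)=\lambda^{-1}\varepsilon^{-2}(U,-W)$. For real fields, (1) becomes

$$\varepsilon^2(\Delta+\lambda n_1)U=\chi_1WU,\qquad \varepsilon^2(\Delta+4\lambda n_2)W=\chi_2U^2,\tag{2}$$

with $W=\partial_\nu W=0$ on $\partial D$.

Let $\rho=\operatorname{dist}(\cdot,\partial D)$ and $t=\rho/\varepsilon$. In a collar of $\partial D$, let $y$ be the nearest boundary point. With all coefficients evaluated at $y$, set

$$\kappa=|\nabla\phi(y)|>0,\quad m=(\chi_1\kappa)^{1/3},\quad U^y(t)=\frac{m^2A(mt)}{\sqrt{\chi_1\chi_2}},\quad W^y(t)=\frac{m^2B(mt)}{\chi_1}.$$

Let $\zeta$ be a nonnegative cutoff supported in the collar and equal to $1$ near $\partial D$. Define

$$U_\varepsilon=\zeta U^y(t)+\varepsilon^4,\qquad W_\varepsilon=\phi/\varepsilon+\zeta\,(W^y(t)-\kappa t).$$

Then $W_\varepsilon$ satisfies both boundary conditions exactly. Also

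$$0<U_\varepsilon\le C(1+t)^{-4},\qquad W_\varepsilon=\phi/\varepsilon+O(1),\qquad \phi/\varepsilon\asymp t.$$

In the collar, $\phi/\varepsilon=\kappa t+O(\varepsilon t^2)$ and $\varepsilon^2\Delta=\partial_t^2+\varepsilon(\Delta\rho)\partial_t+\varepsilon^2\Delta_{\rm tan}$. Hence the errors

$$e_1=\varepsilon^2\Delta U_\varepsilon-\chi_1W_\varepsilon U_\varepsilon,\qquad e_2=\varepsilon^2(\Delta+4\lambda_*n_2)W_\varepsilon-\chi_2U_\varepsilon^2$$

are $O(\varepsilon e^{-t}+\varepsilon^2)$, as are their derivatives in the variable $x/\varepsilon$.

We seek

$$U=U_\varepsilon+p,\qquad W=W_\varepsilon+z,\qquad \lambda=\lambda_*+\varepsilon^{1/2}\mu.$$

Then (2) reads $\mathcal L(p,z,\mu)+\mathcal N(p,z,\mu)=0$, where

$$
\begin{aligned}
\mathcal L_1&=\varepsilon^2\Delta p-\chi_1W_\varepsilon p-\chi_1U_\varepsilon z,\\
\mathcal L_2&=\varepsilon^2(\Delta+4\lambda_*n_2)z-2\chi_2U_\varepsilon p+4\varepsilon^{3/2}\mu n_2\phi,\\
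\mathcal N_1&=e_1+\varepsilon^2\lambda n_1(U_\varepsilon+p)-\chi_1pz,\\
\mathcal N_2&=e_2+4\varepsilon^{5/2}\mu n_2(W_\varepsilon-\phi/\varepsilon+z)-\chi_2p^2 .
\end{aligned}
$$

Fix $\alpha\in(0,1)$ and define

$$\|f\|_{k,s}=\sup_{x\in D}\,(1+t(x))^{-s}\,\|f(x+\varepsilon\,\cdot)\|_{C^{k,\alpha}(\{|\xi|<1,\ x+\varepsilon\xi\in D\})}.$$

Let $\mathcal X$ consist of the triples $(p,z,\mu)\in C^{2,\alpha}(\overline D)\times C^{4,\alpha}(\overline D)\times\mathbb R$ with $z=\partial_\nu z=0$ on $\partial D$ and $\int n_2z\phi=0$. Let $\mathcal Y=C^{0,\alpha}(\overline D)\times C^{2,\alpha}(\overline D)$. We use the norms

$$\|(p,z,\mu)\|_{\mathcal X}=\|p\|_{0,-2}+\|p\|_{2,-1}+\|z\|_{4,1/2}+|\mu|,\qquad \|f\|_{\mathcal Y}=\|f_1\|_{0,-3/2}+\|f_2\|_{2,-3/2}.$$

Since $1+t\le C/\varepsilon$, on the ball of radius $\varrho\le1$ in $\mathcal X$ we have

$$\|\mathcal N(0)\|_{\mathcal Y}\le C\varepsilon^{1/2},\qquad \operatorname{Lip}\mathcal N\le C(\varrho+\varepsilon^{1/2}).\tag{3}$$

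### 3.4 Uniform invertibility

**Lemma 3.** For small $\varepsilon$, the operator $\mathcal L:\mathcal X\to\mathcal Y$ is invertible, and $\|\mathcal L^{-1}\|\le C$ independently of $\varepsilon$.

*Proof.* We use the weighted blow-up argument familiar from gluing constructions. Let $\mathcal L(p,z,\mu)=f$.

**Step 1: local estimates.** We claim that

$$\|(p,z,\mu)\|_{\mathcal X}\le CK,\qquad K:=\|f\|_{\mathcal Y}+|\mu|+\sup(1+t)^{-1/2}|z|.\tag{4}$$

In this step, derivatives are taken in the variable $x/\varepsilon$. Fix a large $T_0$.

On $\{t\le T_0+4\}$, the function $U_\varepsilon$ is bounded below. Solve the second equation for $p$ and substitute into the first. This gives a fourth-order equation for $z$ with principal part $(2\chi_2U_\varepsilon)^{-1}\Delta^2$, uniformly smooth coefficients, and conditions $z=\partial_\nu z=0$. The local Schauder estimates [ADN] bound $z$ in $C^{4,\alpha}$, and hence $p$ in $C^{2,\alpha}$, by $CK$ on $\{t\le T_0+3\}$.

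On $\{t\ge T_0\}$, the function $\psi=(\phi/\varepsilon)^{-5/2}$ satisfies $(-\Delta+\chi_1W_\varepsilon)\psi\ge ct^{-3/2}$, provided $T_0$ was chosen large. The maximum principle gives $|p|\le CKt^{-5/2}$, and therefore $|\Delta p|\le CKt^{-3/2}$.

The gradient estimate on balls of radius $t^{-1/2}$ now gives $|\nabla p|\le CKt^{-2}$, which bounds $\|p\|_{0,-2}$. Interior Schauder estimates on unit balls then bound $\|p\|_{2,-1}$ and $\|z\|_{4,1/2}$. This proves (4).

**Step 2: the parameter.** Test the second equation against $\phi$. Since $\int(1+t)^{-3/2}\phi\le C\varepsilon^{3/2}$ and $\int U_\varepsilon\phi\le C\varepsilon^2$, we get

$$|\mu|\le C\|f\|_{\mathcal Y}+C\varepsilon^{1/2}\|p\|_\infty.\tag{5}$$

**Step 3: the uniform estimate.** Suppose that, along a sequence $\varepsilon\to0$, we have $\|(p,z,\mu)\|_{\mathcal X}=1$ and $\|f\|_{\mathcal Y}\to0$. By (5), $\mu\to0$. By (4), there are points $x_\varepsilon$ with $|z(x_\varepsilon)|\ge c(1+t_\varepsilon)^{1/2}$, where $t_\varepsilon=t(x_\varepsilon)$. After passing to a subsequence, one of three cases occurs.

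* *$t_\varepsilon$ is bounded.* Dilate by $1/\varepsilon$ about the nearest boundary point. The limit is a nonzero half-space solution. After multiplying $p$ by $\sqrt{\chi_1\chi_2}$ and $z$ by $\chi_1$, and dilating by $m$, it contradicts Lemma 2.

* *$t_\varepsilon\to\infty$ and $\varepsilon t_\varepsilon\to0$.* Dilate by $1/(\varepsilon t_\varepsilon)$ and divide $z$ by $t_\varepsilon^{1/2}$. The Laplacians tend to zero locally uniformly. The limit is a nonzero harmonic function on $\{\xi_d>0\}$, bounded in modulus by $\xi_d^{1/2}$. Odd reflection and Liouville's theorem exclude this.

* *$\varepsilon t_\varepsilon\ge c>0$.* Then $\varepsilon^{1/2}z$ converges locally to a nonzero solution of $(\Delta+4\lambda_*n_2)z_0=0$ with $|z_0|\le\rho^{1/2}$ and $\int n_2z_0\phi=0$. This contradicts simplicity of the principal eigenvalue.

Hence $\|(p,z,\mu)\|_{\mathcal X}\le C\|f\|_{\mathcal Y}$ for small $\varepsilon$.

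**Step 4: surjectivity.** Fix $\varepsilon$. Since $U_\varepsilon>0$ on $\overline D$, we can eliminate $p$ globally. What remains is a positive function times the clamped bilaplacian, plus lower-order terms. This operator is Fredholm of index zero. Adding the unknown $\mu$ and one constraint on $z$ preserves the index. So $\mathcal L$, being injective, is invertible. ∎

### 3.5 Proof of Theorem A, part 2

By (3) and Lemma 3, the map $-\mathcal L^{-1}\mathcal N$ is a contraction on a ball of small fixed radius. Its fixed point has norm $O(\varepsilon^{1/2})$. This gives a solution of (2) with $U>0$ on $\partial D$. Elliptic regularity, applied near the boundary to the fourth-order equation for $W$, shows that the solution is smooth.

The fixed point is continuous in $\varepsilon>0$. Indeed, the norms for nearby values of $\varepsilon$ are uniformly equivalent. The fixed point at $\varepsilon_0$ solves the equation at $\varepsilon$ up to an error tending to zero as $\varepsilon\to\varepsilon_0$, and the contraction estimate then gives continuity.

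Testing the second equation of (2) against $\phi$ gives

$$4\varepsilon^2(\lambda-\lambda_*)\int_D n_2W\phi=\int_D\chi_2U^2\phi .$$

We have $\varepsilon W\to\phi$ uniformly and $|p|\le C\varepsilon^{1/2}(1+t)^{-2}$. Therefore

$$\frac{\lambda(\varepsilon)-\lambda_*}{\varepsilon}\longrightarrow\frac{t_0\int_{\partial D}\chi_1^{-1/3}|\nabla\phi|^{5/3}}{4\int_Dn_2\phi^2}>0 .$$

By the intermediate value theorem, $\lambda(\varepsilon)$ takes every value in some interval $(\lambda_*,\lambda^*)$. The size estimates follow from $\|U\|_\infty\asymp1$ and $\|W\|_\infty\asymp\varepsilon^{-1}$. ∎

### 3.6 Proof of the Corollary

Outside $D$ the medium has $n_j=1$ and $\chi_j=0$. Inside $D$ and near $\partial D$,

$$E_1=\big(-(\Delta+4\omega^2n_2)E_2/(\omega^2\chi_2)\big)^{1/2}>0.$$

So $E_2$ solves an analytic, strongly elliptic, fourth-order equation there, with zero Dirichlet data. Smooth solutions of such problems are analytic up to an analytic boundary [M]. Hence $E_1$ has analytic Cauchy data.

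We now use an extension device from linear non-scattering theory (Cakoni–Vogelius, Salo–Shahgholian). By the Cauchy–Kovalevskaya theorem, continue $E_1$ to an exterior collar as a solution of $(\Delta+\omega^2)E_1=0$ with the same Cauchy data. Cut it off away from $\overline D$, and extend $E_2$ by zero. The equations then hold on $\mathbb R^d$, apart from a source $f\in C_c^\infty(\mathbb R^d\setminus\overline D)$ in the first one.

Let $E^i$ be the outgoing free field radiated by $f$. Then $E^s=E_1-E^i$ is outgoing and is the required scattered field.

If $E^i$ vanished in $D$, then $E^s$ would have real Cauchy data on $\partial D$, and hence zero flux. By Rellich's lemma it would vanish in the unbounded component of the exterior. This contradicts $E_1>0$ on $\partial D$. ∎

## 4. The slab at every frequency

We build the second harmonic as a chain of tall arches. On each arch, one real component of $E_1$ oscillates rapidly, and its averaged square shortens the arch by an adjustable amount. This freedom lets the chain fit any slab at any frequency.

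### 4.1 Equations

Put $a=\omega^2n_1$, $b=4\omega^2n_2$, $t=x/\varepsilon$, $\delta=\varepsilon^{1/4}$, and

$$U=\varepsilon^2\omega^2\sqrt{\chi_1\chi_2}\,E_1,\qquad W=-\varepsilon^2\omega^2\chi_1E_2.$$

The equations become

$$U''+\varepsilon^2aU=W\overline U,\qquad W''+\varepsilon^2bW=U^2.\tag{6}$$

The proof works for all $a\in\mathbb R$ and $b\ge0$.

System (6) is invariant under translations, gauge transformations, and the *reflection* $(U,W)(t)\mapsto(\overline U,\overline W)(-t)$. The quantity $J=\operatorname{Im}(\overline UU'+\overline WW')$ is conserved, and is unchanged by these symmetries.

Where $W\ne0$, write

$$W=re^{2i\theta},\qquad U=e^{i\theta}(p+iq),\qquad U'=e^{i\theta}(P+iQ),\qquad\sigma=\theta'.$$

With $\Omega^2=r+\varepsilon^2a$ and $\Lambda^2=r-\varepsilon^2a$, system (6) is equivalent to

$$
\begin{gathered}
\sigma=\frac{J-pQ+qP}{2r^2},\qquad r''=4\sigma^2r-\varepsilon^2br+p^2-q^2,\\
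q'=Q-\sigma p,\qquad Q'=-\Omega^2q-\sigma P,
\end{gathered}\tag{7}
$$

$$p'=P+\sigma q,\qquad P'=\Lambda^2p+\sigma Q.\tag{8}$$

### 4.2 The layer emits an oscillation

We use the Liouville–Green transformation. Suppose $q'=Q+e_1$ and $Q'=-\Omega^2q+e_2$ for some functions $e_1,e_2$ and $\Omega>0$. Set

$$\gamma=\frac{\Omega'}{2\Omega},\qquad Z=\Omega^{-1/2}(Q+\gamma q)+i\Omega^{1/2}q.$$

Differentiation gives

$$Z'=i\Omega Z+\frac{\gamma'-\gamma^2}{\Omega}\operatorname{Im}Z+\Omega^{-1/2}(e_2+\gamma e_1)+i\Omega^{1/2}e_1.\tag{9}$$

Apply this to $g''+\Omega^2g=F$, where $\Omega^2$ is $t$ or $B(t)$ and $F$ decays exponentially. For large $t$ we get $|Z'-i\Omega Z|\le Ct^{-5/2}|Z|+|F|$. So $|Z|$ has a finite limit, which we call the *amplitude* of $g$. If the amplitude is zero, Gronwall's inequality gives

$$|Z(t)|\le C\int_t^\infty|F|.\tag{10}$$

In particular, $\operatorname{Ai}(-t)$ has nonzero amplitude.

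Imaginary perturbations $(ig,iv)$ of the layer $(A,B)$ satisfy, to first order,

$$g''+Bg=Av,\qquad v''=2Ag.\tag{11}$$

**Lemma 4.** The solution of (11) with $g(0)=v(0)=v'(0)=0$ and $g'(0)=1$ has nonzero amplitude.

*Proof.* The quantity $g'^2+(1+B)g^2+v'^2+v^2$ grows at most exponentially. So $Av$ and $Ag$ decay rapidly, the amplitude is defined, and $v$ is affine up to a rapidly decaying term.

Suppose the amplitude is zero. The pair $(A,2B)$ also solves (11). Subtract a multiple of it to arrange $v'(\infty)=0$. This preserves the zero amplitude and the condition $v(0)=0$. It also preserves the value of the conserved Wronskian

$$Ag'-A'g+Bv'-B'v=A(0).$$

Letting $t\to\infty$ gives $v(\infty)=-A(0)\neq0$. Multiply the solution by a constant so that $v(\infty)=1$.

Put $F=Av$. Since $A'\le-A$ eventually, we have $F>0$ and $F'<0$ on a maximal interval $(t_1,\infty)$ with $t_1\ge0$. On this interval,

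$$\Phi=\frac{g'^2+Bg^2}{F}-2g\qquad\text{satisfies}\qquad \Phi'=\frac{B'g^2}{F}-\frac{F'(g'^2+Bg^2)}{F^2}\ge0 .$$

By (10), $|Z|\le CA$ for large $t$, so $\Phi\to0$. Hence $\Phi\le0$, and so $g\ge0$ on $(t_1,\infty)$.

It follows that $v''\ge0$, $v'\le0$ and $v\ge1$ on $[t_1,\infty)$. Thus $F(t_1)>0$ and $F'(t_1)<0$, which forces $t_1=0$. But then $v(0)\ge1$, a contradiction. ∎

### 4.3 The limiting arches

For $M,\tau>0$ with $b\tau^2<1$, define $h,\beta>0$ by

$$h=M\tau,\qquad M^2=bh^2+2\beta^2\sqrt h.$$

The map $(M,\tau)\mapsto(h,\beta)$ has a smooth inverse. Let $R$ be the solution of

$$R''+bR=-\frac{\beta^2}{2\sqrt R},\qquad R(0)=0,\quad R'(0)=M,$$

determined by $R'^2+bR^2+2\beta^2\sqrt R=M^2$. It is positive on $(0,2L)$ and reaches its maximum $h$ at $L$. Substituting $R=hy$ gives

$$L=L(\tau)=\int_0^1\frac{dy}{\sqrt{\tau^{-2}(1-\sqrt y)+b(\sqrt y-y^2)}},$$

$$\int_0^L\sqrt R\,dx=\sqrt M\,S(\tau),\qquad S(\tau)=\int_0^1\frac{\sqrt{\tau y}\,dy}{\sqrt{\tau^{-2}(1-\sqrt y)+b(\sqrt y-y^2)}}.$$

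Both functions are smooth, $L'>0$, $S'>0$, and $L(0+)=0$. We may therefore fix an integer $N\ge0$ and an admissible $\tau_*$ with

$$(2N+1)L_*=\ell,\qquad L_*:=L(\tau_*).$$

From now on $(M,\tau)$ lies in a small compact neighbourhood of $(1,\tau_*)$. We choose it so that $M\le2$ and $R(x)\ge2c_1x$ on $[0,\frac32L_*]$, for some $c_1>0$.

### 4.4 Half-arches

Put $m=M^{1/3}$ and $(A_M,B_M)=m^2(A,B)(m\,\cdot)$. By Lemma 4 and scaling, there is $k_M>0$, continuous in $M$, with the following property. The solution of (11) with coefficients $(A_M,B_M)$ and initial data $g=v=v'=0$, $g'=k_M$ has amplitude $1$.

Similarly, let $\alpha_M(t)$ be the positive multiple of $\operatorname{Ai}(mt)$ for which $\alpha_M(-t)$ has amplitude $1$, with $\Omega^2=Mt$.

We use two kinds of initial data for (6).

**Edge data**, with parameters $(M,\beta,s)$:

$$W(0)=W'(0)=0,\qquad U(0)=A_M(0),\qquad U'(0)=A_M'(0)+s+i\delta\beta k_M.$$

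Here $J=\delta j$, with $j=\beta k_MA_M(0)$.

**Crossing data**, with parameters $(M,\beta,s)$ and auxiliary parameters $(\tilde\beta,\tilde s,j)$. The Cauchy data of $U$ at $0$ are those of $\delta(f+ig)$, where

$$f(t)=\tilde\beta\alpha_M(t)+s\operatorname{Bi}(mt),\qquad g(t)=\beta\alpha_M(-t)+\tilde s\operatorname{Bi}(-mt).$$

We take $W'(0)=M$, and choose $W(0)\in i\mathbb R$ so that $J=\delta j$. The parameters $\tilde\beta,j$ range over fixed compact intervals, so $W(0)=O(\delta)$.

If $(U,W)$ has crossing data, then

$$\big(i\overline{U(-t)},-\overline{W(-t)}\big)\ \text{ has crossing data with }(\beta,s)\text{ and }(\tilde\beta,\tilde s)\text{ exchanged.}\tag{12}$$

Let $\operatorname{cl}(x)=\max(-1,\min(x,1))$. A *half-arch* is defined as follows. Starting from either kind of data, solve (6) up to a time $T$. Pass to polar variables, with $\theta(T)$ near zero. Then continue with (7) and (8), but **in (7) only** replace $p,P$ by

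$$\hat p=\operatorname{cl}(rp)/r,\qquad \hat P=\operatorname{cl}(rP)/r.$$

This truncation prevents blow-up. It will be inactive for the solution we finally select.

For $t\geq T$, define $Z=|Z|e^{i\varphi}$ as in §4.2, and put

$$X=r(\Lambda p+P),\qquad Y=r(\Lambda p-P).$$

**Lemma 5.** For every small $\eta>0$ there are $T,s_0,\varepsilon_0>0$ such that the following holds for $\varepsilon<\varepsilon_0$ and $|s|,|\tilde s|\le s_0$. Each half-arch exists up to time $3L_*/(2\varepsilon)$. It depends continuously on the parameters, as does a suitable choice of $\varphi$. At $t=x/\varepsilon$, with $x\in[\frac12L_*,\frac32L_*]$:

1. With an implied constant independent of $\eta$,
$$\big(\varepsilon r,\ r',\ |Z|/\delta,\ \varepsilon^{3/2}\varphi\big)=\Big(R(x),\ R'(x),\ \beta,\ \int_0^x\sqrt R\Big)+O(\eta).$$
2. If $s=\pm s_0$, then $\pm X(t)>1$.
3. If $|X(t)|\le1$, then $|X|,|Y|\le1$ on $[T,t]$, and the truncation is inactive there.

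*Proof.* **The state at time $T$.** Let $\varepsilon\to0$ with $T$ fixed. For crossing data, $W\to Mt$ and $U/\delta\to f+ig$ in $C^1$. For edge data with $s=0$, we have $(p,P,r,r')\to(A_M,A_M',B_M,B_M')$ and

$$\delta^{-1}(q,Q)\to\beta\Big(g-\frac{A_Mv}{2B_M},\ g'-\frac{A_M'v}{2B_M}\Big),$$

where now $(g,v)$ is the normalized solution of (11). The terms containing $v$ decay rapidly.

So we can choose first $T\ge1/\eta$ large, then $s_0$ small, then $\varepsilon_0$ small, to ensure

$$|r/T-M|+|r'-M|+\big||Z|/\delta-\beta\big|\le\eta,\qquad |Y|\le1\qquad\text{at }t=T.\tag{13}$$

We also require $A_M(t)\le1/(3t)$ for $t\ge T$.

On the parameter box, $Z(T)/\delta$ converges uniformly to a nonvanishing continuous function. Hence $\varphi(T)$ can be chosen continuous in the parameters and bounded as $\varepsilon\to0$.

**Proof of 1.** Consider an interval starting at $T$, contained in $\{t\le3L_*/(2\varepsilon)\}$, on which

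$$c_1t\le r\le3t,\qquad |r'|\le3,\qquad |Z|\le2\beta\delta.\tag{14}$$

The constants below do not depend on $T,\eta,\varepsilon$. On this interval,

$$|q|\le C\delta t^{-1/4},\quad |Q|\le C\delta t^{1/4},\quad |\hat p|+|\hat P|\le C/t,\quad |\sigma|\le C\delta t^{-2}.$$

Using $\varepsilon t\le C$, we obtain

$$r''=-\varepsilon^2br-q^2+O(t^{-2})=O(1/t).$$

Thus $|\gamma'|+\gamma^2\le Ct^{-2}$, and (9) gives $|Z'-i\Omega Z|\le C\delta t^{-5/2}$. With $\psi=\varphi(T)+\int_T^t\Omega$, it follows that

$$Z=\delta e^{i\psi}(\beta+O(\eta)),\qquad q^2=\frac{\delta^2}{\Omega}\Big(\frac{\beta^2}2(1-\cos2\psi)+O(\eta)\Big).\tag{15}$$

We have $\delta^2\int_T^t\Omega^{-1}\le C$. One integration by parts gives $\int_T^t\Omega^{-1}\cos2\psi=O(1)$. For small $\varepsilon$, therefore,

$$r'(t)=M-\int_T^t\Big(\varepsilon^2br+\frac{\delta^2\beta^2}{2\sqrt r}\Big)dt'+O(\eta).$$

The function $r_0(t)=R(\varepsilon t)/\varepsilon$ satisfies the same relation. Put $\mathcal D(t)=\eta+\sup_{[T,t]}|r'-r_0'|$. By (13), $|r-r_0|\le Ct\,\mathcal D$, and so

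$$\mathcal D(t)\le C\eta+C\int_T^t\big(\varepsilon^2t'+\delta^2t'^{-1/2}\big)\mathcal D(t')\,dt'.$$

The kernel has bounded integral, so $\mathcal D\le C\eta$ by Gronwall's inequality.

For small $\eta$, this and (15) improve every inequality in (14) strictly. Equation (8) is linear in $(p,P)$ and cannot cause blow-up. So the solution and the estimates extend to the whole interval. Since $\varphi=\psi+O(\eta)$, statement 1 follows. Continuous dependence holds because the truncated system is locally Lipschitz.

**Proof of 3.** For large $T$ we have $\Lambda\ge1$. From (8),

$$X'=\Lambda X+\frac{r'}rX+\frac{\Lambda'}{2\Lambda}(X+Y)+r\sigma(\Lambda q+Q),$$

and there is a similar formula for $Y'$. For large $T$ these give

$$|X'-\Lambda X|,\ |Y'+\Lambda Y|\le\tfrac12\max(|X|,|Y|,\delta^2).\tag{16}$$

Suppose that the maximum of $\max(|X|,|Y|)$ on $[T,t]$ exceeds $1$. If $|X|$ attains it, this happens before time $t$, and $|X|'>0$ there. If $|Y|$ attains it, this happens after time $T$, and $|Y|'<0$ there. Both are impossible. Hence $|X|,|Y|\le1$, which gives $|rp|,|rP|\le1$.

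**Proof of 2.** By (16), each region $\{\pm X>\max(|Y|,\delta^2)\}$ is forward invariant, and $|X|'\ge|X|/2$ in it. The final time is of order $\delta^{-4}$. So it suffices to enter the appropriate region at a time bounded independently of $\varepsilon$. For this it is enough that $\pm p,\pm P\ge c\delta$ at such a time.

For crossing data, $(p,P)/\delta\to(f,f')$ on bounded intervals, and the term $\pm s_0\operatorname{Bi}(mt)$ eventually dominates.

For edge data, the limit as $\varepsilon\to0$ solves $p''=rp$. Here $r''=p^2$ before $T$, and $r''=\min(p^2,r^{-2})$ after $T$. Recall that $A_M\le1/r$ after $T$.

* If $s=s_0$, then as long as $p\ge A_M$ we have $r\ge B_M$ and $(p-A_M)''\ge0$. Hence $(p-A_M)'\ge s_0$ for all time, and eventually $p,p'>0$.
* If $s=-s_0$, the reverse comparison gives $(p-A_M)'\le-s_0$ as long as $p\ge0$. So $p$ crosses zero, and afterwards $p,p'<0$.

Compactness of the parameter range makes the entry time and the constant $c$ uniform. ∎

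### 4.5 Joining the half-arches

Take $2N+1$ half-arches, numbered $0,\dots,2N$.

* Half-arch $0$ has edge data with slope $M_0$.
* For $1\le k\le N$, half-arches $2k-1$ and $2k$ are the two sides, in the sense of (12), of one crossing with slope $M_k$.
* Every crossing uses the value of $j$ given by half-arch $0$.

Half-arch $i$ has its own parameters $\tau_i$ and $s_i$. Its slope and $\tau_i$ determine $\beta_i$. We stop it at time $x_i/\varepsilon$, where $x_i=L(\tau_i)+\xi_i$, and write $r_i,Z_i,\dots$ for the final values.

Pair the far ends by setting $(2k)^*=2k+1$ and $(2k+1)^*=2k$ for $k<N$, and $(2N)^*=2N$. The unknowns are

$$\mathbf z=\big((M_k),(\tau_i),(\xi_i)\big)\in\mathbb R^{5N+3},\qquad \mathbf s\in[-s_0,s_0]^{2N+1}.$$

Let $\mathbf z_*$ be the point with $M_k=1$, $\tau_i=\tau_*$ and $\xi_i=0$. Put $n_\varepsilon=\lfloor\varepsilon^{-3/2}S(\tau_*)/\pi\rfloor$. We impose the $5N+3$ equations

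$$
\begin{aligned}
&r_i'=0 &&(0\le i\le 2N),\\
&\varepsilon(r_i-r_{i^*})=0,\qquad (|Z_i|-|Z_{i^*}|)/\delta=0&&(i\text{ even},\ i<2N),\\
&\varepsilon^{3/2}(\varphi_i+\varphi_{i^*}-2\pi n_\varepsilon)=0&&(i\text{ even}),\\
&\textstyle\sum_i x_i-\ell=0,
\end{aligned}\tag{17}
$$

together with the $2N+1$ equations

$$X_i-\operatorname{cl}(Y_{i^*})=0.\tag{18}$$

Let $G_\varepsilon(\mathbf z,\mathbf s)$ denote the left side of (17). By Lemma 5(1), $G_\varepsilon=G(\mathbf z)+O(\eta)$, where $G$ is obtained by substituting the limiting arches and replacing $2\pi n_\varepsilon\varepsilon^{3/2}$ by $2S(\tau_*)$.

The map $G$ is smooth, because $L,S,h,\beta$ are smooth and $R$ solves a regular ODE near its maximum. Also $G(\mathbf z_*)=0$.

**The matrix $\Gamma=DG(\mathbf z_*)$ is invertible.** Consider a vector in its kernel, and take the four lines of (17) in turn.

1. Since $R''(L)<0$, the first line gives $d\xi_i=0$.
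2. The second line says that paired half-arches have equal $(dh,d\beta)$, and hence equal $(dM,d\tau)$. So all the $dM_k$ have a common value $dM$.
3. The third line gives $d\tau_i=-S(\tau_*)\,dM/(2S'(\tau_*))$ for every $i$.
4. The last line gives $L'(\tau_*)\sum_i d\tau_i=0$. Thus $dM=0$, and the vector vanishes.

**Solving the equations.** Choose $\varrho$ small, and then $\eta$ small. For all sufficiently small $\varepsilon$ we then have

$$|\Gamma^{-1}G_\varepsilon(\mathbf z,\mathbf s)-(\mathbf z-\mathbf z_*)|_\infty<\varrho\qquad\text{when }|\mathbf z-\mathbf z_*|_\infty\le\varrho,\ |\mathbf s|_\infty\le s_0 .$$

Each component of $\Gamma^{-1}G_\varepsilon$ therefore has opposite signs on the corresponding pair of faces of this box. By Lemma 5(2), the left side of (18) has opposite signs on the faces $s_i=\pm s_0$. The Poincaré–Miranda theorem gives a simultaneous solution of (17) and (18).

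**Recovering an eigenfunction.** At this solution $|X_i|\le1$. By Lemma 5(3), every truncation is inactive and $X_i=Y_{i^*}$. By (17), $r_i=r_{i^*}$, $r_i'=0$ and $Z_i=\overline{Z_{i^*}}$. Since $\gamma=0$ when $r'=0$, we conclude that

$$(p_i,P_i,q_i,Q_i)=(p_{i^*},-P_{i^*},-q_{i^*},Q_{i^*}).$$

All half-arches have the same $J$, so also $\sigma_i=\sigma_{i^*}$. Thus the final Cauchy data of half-arch $i$ equal the reflected final data of half-arch $i^*$, up to a gauge transformation.

By (12) and uniqueness for (6), the solution with edge data therefore runs through all the half-arches in order, up to gauge transformations. The odd-numbered ones are traversed in reflected form. The solution reaches $t=\sum_i x_i/\varepsilon=\ell/\varepsilon$.

At that point $q=P=r'=0$, because $(2N)^*=2N$. After one global gauge transformation, $U,W$ are real there and $U',W'$ are imaginary. Reflection about $\ell/\varepsilon$ extends the solution to $[0,2\ell/\varepsilon]$, with $W=W'=0$ at both ends.

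This gives a solution of (1) with the required symmetry for every sufficiently small $\varepsilon$. It satisfies

$$|E_1(0)|=\frac{A_{M_0}(0)}{\varepsilon^2\omega^2\sqrt{\chi_1\chi_2}}\longrightarrow\infty\qquad(\varepsilon\to0).$$

Theorem B is proved. ∎

## References

**[ABCHV]** M. Ayala, D. Blanco, F. Cakoni, N. Hovsepyan, M. S. Vogelius, *On the potential lack of response in a model of second-harmonic generation. A computer-assisted proof*, arXiv, September 2026.

**[ADN]** S. Agmon, A. Douglis, L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I*, Comm. Pure Appl. Math. 12 (1959).

**[CHLV]** F. Cakoni, N. Hovsepyan, M. Lassas, M. S. Vogelius, *On the lack of external response of a nonlinear medium in the second-harmonic generation process*.

**[M]** C. B. Morrey, *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations II: Analyticity at the boundary*, Amer. J. Math. 80 (1958).
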